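# The largest block of a near-critical random graph: a short proof and a corrected constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained derivation of the expected size of the largest block of $G(n,M)$, below and inside the critical window. Below the window we recover the theorem of Rasendrahasina, Rasoanaivo and Ravelomanana. Inside it we prove their assertion that the expectation is asymptotic to an explicit constant times $n^{1/3}$. Their expression for that constant is incorrect, and we give the correct one.

## 1. Results

Let $B$ be the largest number of vertices in a 2-connected subgraph of $G(n,M)$, with $B=0$ for a forest. Counting bridges as blocks would change $B$ by at most 2. Put

$$E_1(x)=\frac12\int_x^\infty e^{-t}\,\frac{dt}t,\qquad c_1=\int_0^\infty\bigl(1-e^{-E_1(x)}\bigr)dx\approx0.378911,$$

$$A(y,\lambda)=\frac{e^{-\lambda^3/6}}{3^{(y+1)/3}}\sum_{k\ge0}\frac{(\frac12 3^{2/3}\lambda)^k}{k!\,\Gamma((y+1-2k)/3)},\qquad e_r=\frac{(6r-1)!!}{6^{2r}(2r)!},\quad e_0=1.$$

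### Previous work

Pittel [12] found the limit law of the longest cycle at fixed mean degree below 1. Janson [6] described the cycle lengths just outside the critical window. Inside the window, Janson, Knuth, Łuczak and Pittel [7] found the limit law of the excess. Łuczak, Pittel and Wierman [10] showed that the kernel is typically cubic, with paths of length of order $n^{1/3}$. Addario-Berry, Broutin and Goldschmidt [1] found the limit laws of these lengths.

The only treatment of the asymptotics of $\mathbb EB$ that I know is by Rasendrahasina, Rasoanaivo and Ravelomanana [13]. They state two theorems:

- $\mathbb EB\sim c_1n/(n-2M)$ when $n-2M\gg n^{2/3}$;
- $\mathbb EB\sim c_2(\lambda)n^{1/3}$ when $M=\frac n2(1+\lambda n^{-1/3})$, with an explicit $c_2(\lambda)$.

The first needs the tacit hypothesis $M\sim n/2$. **The second is false with the printed $c_2$.** Section 6 proves both claims. All comments on [13] refer to the arXiv version of May 2016.

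### The theorem

Let $K_r$ be the cubic multigraph on $2r$ labelled vertices obtained by pairing $6r$ half-edges uniformly at random. Its *blocks* are the components with at least one edge that remain after all bridges are deleted. Give its edges independent exponential lengths of mean 1. Independently, let $\xi$ satisfy $\mathbb P(\xi\le x)=e^{-E_1(x)}$. Define

$$m_r=\mathbb E\max\{\xi,\ \text{the total lengths of the blocks of }K_r\}.$$

Explicitly, with $\gamma_h(x)=1-e^{-x}\sum_{i<h}x^i/i!$,

$$m_r=\int_0^\infty\bigl(1-e^{-E_1(x)}Q_r(x)\bigr)dx,\qquad Q_r=\mathbb E\prod_{\text{blocks }\beta\text{ of }K_r}\gamma_{\#\text{edges}(\beta)}.$$

Each $Q_r$ is a polynomial in $x$ and $e^{-x}$ with rational coefficients. For example, $Q_0=1$, so $m_0=c_1$, and $Q_1=\frac25\gamma_3+\frac35\gamma_1^2$. Finally, for $0<u<1$ put

$$b(u)=\sum_{k\ge0}\Bigl(1-\exp\Bigl(-\sum_{i>\max(k,2)}\frac{u^i}{2i}\Bigr)\Bigr).$$

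**Theorem.**

**(a)** *Let $\varepsilon=1-2M/n$. If $n\varepsilon^3\to\infty$ and $\liminf M/n>0$, then $\mathbb EB\sim b(1-\varepsilon)$. If also $\varepsilon\to0$, then*

$$\mathbb EB\sim c_1\frac n{n-2M}.$$

**(b)** *If $(2M/n-1)n^{1/3}\to\lambda\in\mathbb R$, then $\mathbb EB\sim c(\lambda)n^{1/3}$, where*

$$c(\lambda)=\sqrt{2\pi}\sum_{r\ge0}e_r\,m_r\,A\bigl(3r+\tfrac32,\lambda\bigr)\in(0,\infty).$$

*Moreover, $c(\lambda)\sim c_1/|\lambda|$ as $\lambda\to-\infty$.*

### What is new

The constant in (b) is new, and the proof is simpler. The approach of [13] counts, for every $k$, the graphs whose blocks have at most $k$ vertices. It needs trees with prescribed degrees, recurrences for 2-connected cubic multigraphs, an enumeration by bridges, and estimates of truncated series.

We instead weight each 2-core by $B$ itself. At a *real* argument, the resulting series is an expectation over independent random variables, so its asymptotics can be read off (Lemma 1). One Cauchy integral transfers this to $G(n,M)$ in both regimes (Lemma 2). A second-moment bound justifies summing over the excess (Lemma 3), a step left unproved in [13].

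No structure theorem for random graphs is assumed. The kernel decomposition and the Cauchy integral are classical [5, 7, 11]. Reading a generating function as a product measure is the idea of Shepp and Lloyd [14] and of Boltzmann sampling [3].

## 2. Cores

A *core* is a simple graph, possibly empty, of minimum degree at least 2. The core of a graph is its largest such subgraph. It contains every 2-connected subgraph. The *excess* $R$ of a graph is the number of edges minus the number of vertices of its core. Equivalently,

$$R=\#\text{edges}-\#\text{vertices}+\#\text{tree components}.\tag{1}$$

So adding an edge raises $R$ by 1 if neither end lies in a tree component, and otherwise leaves $R$ unchanged.

Summing over the cores $H$ of excess $r$ with vertex set $\{1,\dots,|H|\}$, define

$$Z_r(u)=\sum_H\frac{u^{|H|}}{|H|!},\qquad F_r(u)=\sum_HB(H)\frac{u^{|H|}}{|H|!}.$$

**Lemma 1.** *These series converge for $|u|<1$, and $F_0/Z_0=b$ on $(0,1)$. As $u\uparrow1$,*

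$$Z_r(u)\sim \frac{e^{-3/4}e_r}{(1-u)^{3r+1/2}},\qquad F_r(u)\sim \frac{e^{-3/4}e_rm_r}{(1-u)^{3r+3/2}}.$$

*Proof.* A core consists of isolated cycles and a subdivision of its *kernel*, a possibly empty multigraph of minimum degree at least 3. A kernel with $j$ vertices has $j+r$ edges. Hence $j\le2r$, with equality exactly when the kernel is cubic. For each of the finitely many kernels $K$ on a set $\{1,\dots,j\}$, order and orient the edges, and put

$$w(K)^{-1}=j!\;2^{\#\text{loops}}\prod(\text{edge multiplicity})!\,.$$

Describe a core by choosing $K$, the number $\ell_e\ge0$ of vertices inserted in each edge $e$, the number $q_i$ of isolated $i$-cycles for each $i\ge3$, and a labelling of all the vertices. Each core has exactly $w(K)^{-1}\prod_i q_i!(2i)^{q_i}$ descriptions. Indeed, we may number its branch vertices, order its parallel paths, orient its loops, and order, root and orient its isolated cycles. The $|H|!$ labellings cancel the factor $1/|H|!$. Thus $Z_r(u)$ is the sum of the weights

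$$w(K)\,u^j\prod_eu^{\ell_e}\prod_{i\ge3}\frac{(u^i/2i)^{q_i}}{q_i!}$$

over those $(K,\ell,q)$ that give a simple graph. For $F_r$, insert the factor $B$.

Fix $K$ and $u\in(0,1)$. The total weight of all $(\ell,q)$ is

$$\frac{w(K)u^j}{(1-u)^{j+r}}\cdot\frac{e^{-u/2-u^2/4}}{(1-u)^{1/2}}\sim\frac{e^{-3/4}w(K)}{(1-u)^{j+r+1/2}}.\tag{2}$$

After division by this total, all the $\ell_e$ and $q_i$ are independent. Each $\ell_e$ is geometric with ratio $u$, and $q_i$ is Poisson with mean $u^i/2i$. For $r=0$ the kernel is empty and $B$ is the longest cycle length, which gives $F_0/Z_0=b$.

Now let $u\uparrow1$.

- The graph is simple with probability tending to 1, since it is simple when all $\ell_e\ge2$.
- Each $(1-u)\ell_e$ converges in law to an exponential variable of mean 1.
- The length of the longest isolated cycle, times $1-u$, converges in law to $\xi$, because $\sum_{i>x/(1-u)}u^i/2i\to E_1(x)$.
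- The number of vertices, $j+\sum\ell_e+\sum iq_i$, has second moment $O((1-u)^{-2})$. So $(1-u)B$ is uniformly integrable.

By (2) and the last point, kernels with $j<2r$ contribute only lower-order terms to both series.

In a graph of maximum degree 3, a connected bridgeless subgraph has no cut vertex. So for cubic $K$, the maximal 2-connected subgraphs of the core are the isolated cycles and the subdivided blocks of $K$. A subdivided block $\beta$ has $\sum_{e\in\beta}\ell_e+O(1)$ vertices. Hence the mean of $(1-u)B$ tends to the expectation defining $m_r$, conditioned on $K_r=K$.

Finally, a cubic $K$ arises from $6^{2r}(2r)!\,w(K)$ of the $(6r-1)!!$ pairings, so $w(K)=e_r\mathbb P(K_r=K)$. Summing over $K$ proves the lemma. ∎

## 3. From cores to $G(n,M)$

**Lemma 2.** *In case (a), $\mathbb E[B\mid R=0]\sim b(1-\varepsilon)$. In case (b), for each fixed $r$,*

$$\mathbb P(R=r)\to p_r:=\sqrt{2\pi}\,e_rA(3r+\tfrac12,\lambda),$$

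$$n^{-1/3}\,\mathbb E[B;R=r]\to\sqrt{2\pi}\,e_rm_rA(3r+\tfrac32,\lambda).$$

The limit $p_r$ is due to [7]; we need it only in Section 6.

*Proof.* Rooted and unrooted labelled trees have exponential generating functions $T=ze^T$ and $U=T-T^2/2$. By (1), a graph of excess $r$ consists of $t=n-M+r$ trees and a core with a rooted tree planted at each vertex. With $N=\binom n2$, the quantity

$$\Lambda(f)=\frac{n!}{\binom NM}[z^n]\frac{U^t}{t!}f(T)$$

therefore equals $\mathbb P(R=r)$ for $f=Z_r$, and $\mathbb E[B;R=r]$ for $f=F_r$. Substitute $z=ue^{-u}$ in Cauchy's formula. For any $0<\rho<1$ this gives

$$\Lambda(f)=\frac D{2\pi}\int_{-\pi}^{\pi}(1-u)f(u)W(u)\,d\theta,\qquad u=\rho e^{i\theta},\tag{3}$$

where

$$D=\frac{n!\,e^n}{\binom NM2^t\,t!},\qquad W(u)=e^{n(u-1)}(2-u)^tu^{t-n}.$$

Since $|2-u|^2=(2-\rho)^2+4\rho(1-\cos\theta)$, the inequality $1+x\le e^x$ gives

$$|W(u)|\le W(\rho)\,e^{-\sigma^2(1-\cos\theta)},\qquad\sigma^2:=\rho\Bigl(n-\frac{2t}{(2-\rho)^2}\Bigr).\tag{4}$$

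Our choices of $\rho$ will make $\sigma^2>0$. As $1-\cos\theta\ge2\theta^2/\pi^2$, (4) is then a Gaussian bound on the whole circle.

**Case (a).** Take $r=0$ and $\rho=1-\varepsilon$. Then $\sigma^2=n\rho\varepsilon/(1+\varepsilon)$, so $\sigma\varepsilon\to\infty$ and $n/\sigma^3\to0$. Put $\theta=x/\sigma$. The first two $\theta$-derivatives of $\log W$ at $0$ are $0$ and $-\sigma^2$, and the third derivative is $O(n)$ throughout. Hence $W(u)/W(\rho)\to e^{-x^2/2}$.

Let $f$ be $Z_0$ or $F_0$. Its coefficients are nonnegative, so $|f(u)|\le f(\rho)$ and $|f(u)-f(\rho)|\le|\theta|f'(\rho)$. By convexity and Lemma 1,

$$f'(\rho)\le2f(1-\varepsilon/2)/\varepsilon=O(f(\rho)/\varepsilon).$$

Thus $(1-u)f(u)=\varepsilon f(\rho)\bigl(1+O(|x|/(\sigma\varepsilon))\bigr)$. By (4) and dominated convergence,

$$\Lambda(f)\sim\frac{D\,W(\rho)\,\varepsilon}{\sigma\sqrt{2\pi}}\,f(\rho).$$

The prefactor cancels in $\Lambda(F_0)/\Lambda(Z_0)$, leaving $b(\rho)$.

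**Case (b).** Put $\nu=n^{-1/3}$ and fix $a>\max(0,-\lambda/2)$. Take $\rho=e^{-a\nu}$, and write $u=e^{-s\nu}$ with $s=a+ix$ and $|x|\le\pi/\nu$. Then $\sigma^2\sim(2a+\lambda)\nu^{-2}$. For fixed $s$, with $\delta=1-u\sim s\nu$,

$$\log W(u)=-n\delta-n\log(1-\delta)+t\log(1-\delta^2)=\Bigl(\frac n2-t\Bigr)\delta^2+\frac{n\delta^3}3+o(1)\to\frac{\lambda s^2}2+\frac{s^3}3.$$

Suppose that $f$ has nonnegative coefficients and that $f(u)\sim e^{-3/4}C(1-u)^{-y}$ as $u\uparrow1$. The functions $\nu^yf(e^{-s\nu})$ are analytic and locally uniformly bounded on $\Re s>0$, since $|f(u)|\le f(|u|)$. They converge to $e^{-3/4}Cs^{-y}$ for real $s>0$. By Vitali's theorem they do so on the whole half-plane.

We also have $|1-u|\le\nu|s|$, $|f(u)|=O(\nu^{-y})$ and $W(\rho)=O(1)$. So (4) allows dominated convergence in (3):

$$\frac{\nu^{y-2}\Lambda(f)}D\to\frac{e^{-3/4}C}{2\pi}\int_{\mathbb R}s^{1-y}e^{s^3/3+\lambda s^2/2}\,dx.$$

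This is the standard integral for $A$ (see [7, §10]):

$$A(y,\lambda)=\frac{e^{-\lambda^3/6}}{2\pi}\int_{\mathbb R}s^{1-y}e^{s^3/3+\lambda s^2/2}\,dx,\qquad s=a+ix.\tag{5}$$

To check (5), bend the ends of the line to the directions $\pm\pi/3$, expand $e^{\lambda s^2/2}$, and apply Hankel's formula for $1/\Gamma$ in the variable $s^3/3$.

Stirling's formula gives

$$\binom NM\sim\frac{e^{-3/4}n^{2M}}{2^MM!},\qquad2^tt!\sim n^r2^{n-M}(n-M)!,\qquad\frac{M!}{(n-M)!}\sim\Bigl(\frac n2\Bigr)^{2M-n}e^{-\lambda^3/6}.$$

Hence $D\sim\sqrt{2\pi}\,e^{3/4-\lambda^3/6}\,\nu^{3r-3/2}$, and so

$$\nu^{\,y-3r-1/2}\Lambda(f)\to\sqrt{2\pi}\,C\,A(y,\lambda).$$

By Lemma 1, this applies to $Z_r$ with $y=3r+\frac12$ and to $F_r$ with $y=3r+\frac32$. ∎

## 4. Large excess is negligible

**Lemma 3.** *For all $M<n/2$, we have $\mathbb EB^2=O(\varepsilon^{-2})$ and $\mathbb ER=O(1/(n\varepsilon^3))$, with absolute constants. In case (b), $\mathbb EB^2=O(n^{2/3})$ and $\mathbb ER=O(1)$.*

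*Proof.* Both $B$ and $R$ are nondecreasing under adding edges. For $p=M/N$, the graph $G(n,p)$ has at least $M$ edges with probability at least $1/2$, since an integer mean of a binomial law is a median [9]. At the cost of a factor 2, we may therefore work in $G(n,p)$.

Let $\tau$ be the probability that two given vertices are connected. The van den Berg–Kesten inequality [2] says that the probability that increasing events occur on disjoint edge sets is at most the product of their probabilities. So two given disjoint edges lie on a common cycle with probability at most $2p^2\tau^2$. For two adjacent edges the bound is $p^2\tau$. A largest block has at least $B$ edges, and any two of them lie on a common cycle. Therefore

$$\mathbb E\,B(B-1)\le n^4p^2\tau^2+n^3p^2\tau,\qquad\text{so}\qquad\mathbb EB^2=O\bigl(1+(n\tau)^2\bigr).$$

It remains to bound $n\tau$ and $\mathbb ER$. Such bounds are well known (see [7, 8]). For completeness we prove them by counting paths and trees, in the manner of [4].

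**Below the window.** Here $(n-1)p=1-\varepsilon$. Counting paths gives $\tau\le\sum_{k\ge1}(n-1)^{k-1}p^k=p/\varepsilon$.

A minimal graph of positive excess is a theta graph, or two cycles joined by a path of length at least 0. Deleting one edge from each such subgraph leaves excess 0, so $R$ is at most the number of these subgraphs. Each is a path with one extra edge from each end to a vertex of the path. Hence

$$\mathbb ER\le\sum_kn(n-1)^{k-1}k^2p^{k+1}\le2np^2/\varepsilon^3.$$

**In the window.** By monotonicity we may take $p=(1+\eta)/n$, where $\eta=Ln^{-1/3}$ and $L>0$ is fixed. Put $z=(1+\eta)e^{-1-\eta}$. The expected number of tree components with $k$ vertices is

$$t_k=\binom nkk^{k-2}p^{k-1}(1-p)^{kn-k(k+3)/2+1}.$$

Apply $1-p\le e^{-p}$ and $1-i/n\le e^{-i/n-i^2/2n^2}$. For large $n$ this gives $t_k\le\bar t_ke^{g_k}$, where

$$\bar t_k=\frac n{1+\eta}\,\frac{k^{k-2}z^k}{k!}=O(nk^{-5/2}),\qquad g_k=\frac{3k}n+\frac{\eta k^2}{2n}-\frac{k^3}{6n^2}.$$

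For a suitable $C=C(L)$, we have $g_k\le-k^3/(12n^2)$ when $k\ge Cn^{2/3}$. For smaller $k$ we have $e^{g_k}\le1+O(k/n+\eta k^2/n)$. Summing gives

$$\sum_kt_k\le\frac{nU(z)}{1+\eta}+O(1),\qquad\sum_kk^2t_k=O(n^{4/3}).$$

Expanding $Te^{-T}=z$ about $T=1$ gives $(1-T(z))^2=\eta^2+O(\eta^3)$, so $U(z)=(1-\eta^2)/2+O(1/n)$. By (1),

$$\mathbb ER\le\tfrac n2(1+\eta)-n+\tfrac n2(1-\eta)+O(1)=O(1).$$

Let $V$ count the vertices outside tree components. They span $V+R$ edges. Add each missing edge of the graph independently with probability $n^{-4/3}$. Every new edge among these $V$ vertices raises the excess by 1. The new graph still has expected excess $O(1)$, by the bound just proved with $L+1$ in place of $L$. Hence

$$n^{-4/3}\,\mathbb E\Bigl[\binom V2-V-R\Bigr]=O(1).$$

Since $V\le n$, it follows that $\mathbb EV^2=O(n^{4/3})$. Finally,

$$n(n-1)\tau\le\sum_kk^2t_k+\mathbb EV^2=O(n^{4/3}),$$

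so $n\tau=O(n^{1/3})$. ∎

## 5. Proof of the theorem

By the Cauchy–Schwarz and Markov inequalities,

$$\mathbb E[B;R\ge k]\le\sqrt{\mathbb EB^2\;\mathbb ER/k}.\tag{6}$$

**(a)** Lemma 3 and (6) give $\mathbb P(R=0)\to1$ and $\mathbb E[B;R\ge1]=o(1/\varepsilon)$. By Lemma 1, $b(1-\varepsilon)\sim c_1/\varepsilon$ as $\varepsilon\to0$. So $b(1-\varepsilon)$ has order $1/\varepsilon$ throughout the stated range, and Lemma 2 finishes the proof.

**(b)** Lemma 3 and (6) give $n^{-1/3}\mathbb E[B;R\ge k]=O(k^{-1/2})$, uniformly in $n$. The nonnegative limits in Lemma 2 may therefore be summed over $r$, giving $n^{-1/3}\mathbb EB\to c(\lambda)<\infty$.

Now let $\lambda=-\mu\to-\infty$. In (5) take $s=\mu(1+ihv)$ with $h=\mu^{-3/2}$. Then

$$\sqrt{2\pi}A(\tfrac32,-\mu)=\frac1{\mu\sqrt{2\pi}}\int_{\mathbb R}(1+ihv)^{-1/2}e^{-v^2/2-ihv^3/3}\,dv=\frac1\mu+O(\mu^{-4}),$$

because the term linear in $h$ is odd in $v$. By (6) and the first part of Lemma 3, the terms of $c(-\mu)$ with $r\ge1$ sum to $O(\mu^{-5/2})$. Hence

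$$\frac{c_1}\mu-O(\mu^{-4})\le c(-\mu)\le\frac{c_1}\mu+O(\mu^{-5/2}).\tag{7}$$

This proves $c(\lambda)\sim c_1/|\lambda|$. Since $\mathbb EB$ is nondecreasing in $M$, the function $c$ is nondecreasing, and so it is positive everywhere. ∎

## 6. Why the statements of [13] need correction

This section is not used in the proof above.

**Below the window.** Let $2M/n\to\rho$, a small positive constant. Then $\mathbb EB\to b(\rho)=O(\rho^3)$, or $\mathbb EB\ge2$ if bridges count as blocks. Neither agrees with $c_1/(1-\rho)$. So Theorem 1 of [13] must be read with $M\sim n/2$.

**In the window.** The constant in Theorem 2 of [13] is

$$c_2(\lambda)=\frac1\alpha\int_0^\infty\Bigl(1-\sqrt{2\pi}\,e^{-E_1(x)}\sum_{r,d}A(3r+\tfrac12,\lambda)\,e_{r,d}(e^{-x})\Bigr)dx.$$

Here $\alpha>0$ solves $\lambda=\alpha^{-1}-\alpha$, the only term with $r=0$ is $e_{0,0}=1$, and

$$e_{r,d}(z)=(1-z)^{d+1}\Bigl(c_{r,d}+\frac1r\sum_{j=1}^{r-1}j\,c_{j,d}\,e_{r-j,d}(z)\Bigr).$$

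In our notation, $c_{r,d}$ is the total weight $w(K)$ of the connected cubic kernels with $2r$ vertices and $d$ bridges. Note that $\sum_rp_r=1$, by Lemmas 2 and 3.

*As printed, $c_2(0)=\infty$.* The recursion is the exponential formula with $d$ held fixed. It therefore counts only kernels whose components all have the same number of bridges. It omits, for instance, the disjoint union of the two cubic kernels on two vertices, which has weight $\frac1{12}\cdot\frac18$. At $\lambda=0$ the integrand is thus at least $\sqrt{2\pi}A(\frac{13}2,0)/96>0$ for every $x$.

*Restoring the omitted kernels does not save the formula.* Doing so replaces $\sum_de_{r,d}(z)$ by $e_r\mathbb E(1-z)^{J_r}$, where $J_r\le2r$ counts all components of $K_r$ after its bridges are deleted. The integrand is then at most

$$1-e^{-E_1(x)}+2e^{-x}\sum_rrp_r.$$

For $\lambda=-\mu\to-\infty$, Lemma 3 and Fatou's lemma give $\sum_rrp_r=O(\mu^{-3})$. Also $1/\alpha=\mu^{-1}-\mu^{-3}+O(\mu^{-5})$. So the repaired constant is at most

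$$c_1\mu^{-1}-c_1\mu^{-3}+O(\mu^{-4}).$$

By (7), this is strictly less than the true limit $c(-\mu)$ for all large $\mu$.

Two steps of [13] are at fault. Its Lemma 11 evaluates $u^k=e^{-ks\nu}$ at the single point $s=\alpha$, although this factor varies along the contour when $k$ has order $n^{1/3}$. Its Lemma 5 in effect gives every block an exponential length, whereas a block with $h$ kernel edges has the distribution function $\gamma_h$.
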